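# Approximate decompositions of sparse hypergraphs into hypergraphs of growing degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehard and Joos proved that a quasirandom hypergraph of density at least $n^{-\varepsilon}$ can be approximately decomposed into any family of bounded degree hypergraphs. We extend their theorem, including its multipartite form with testers, to spanning hypergraphs of degeneracy up to $c\log n$. This order is best possible, and the result is new even for complete graphs. The same theorem allows polynomial degrees, polynomially small densities and polynomially small leftovers. For binomial random hosts we determine, up to a polylogarithmic factor, the density needed for approximate decompositions into almost spanning hypergraphs of given degeneracy and maximum degree.

## 1. Introduction

Fix $k\ge2$. A family $\mathcal H$ of $k$-graphs *packs* into $G$ if $G$ contains edge-disjoint copies of its members. A $k$-graph is *$D$-degenerate* if its vertices can be ordered so that each is the last vertex of at most $D$ edges. An $n$-vertex $k$-graph is *$(\varepsilon,t,d)$-typical* if any $s\le t$ distinct $(k-1)$-sets have $(1\pm\varepsilon)d^sn$ common neighbours. We study families with at most $(1-\alpha)e(G)$ edges in total.

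### Known results

- Kim, Kühn, Osthus and Tyomkyn [11] packed bounded degree graphs into dense quasirandom graphs.
- Ehard and Joos [4] packed $k$-graphs of maximum degree $\Delta$ into $(\varepsilon,t,d)$-typical hosts with $d\ge n^{-\varepsilon}$. Here $\alpha,\Delta$ are fixed, and $\varepsilon,t$ are unspecified constants. Their main theorem is multipartite and controls the packing through *testers*.
- Allen, Böttcher, Hladký and Piguet [2] packed $D$-degenerate graphs of maximum degree $cn/\log n$ into quasirandom graphs, for fixed $\alpha,D,d$. They remark that $D$ may grow very slowly. To our knowledge, the hypergraph packing theorem in Dankovics's thesis [3] concerns the same regime. We claim no novelty when $\alpha,D,d$ are all constant.
- Ferber and Samotij [6] packed almost spanning trees of maximum degree $cnp/\log n$ into $G(n,p)$, for $p\gg\log^2n/n$.

Stronger results are known for special families, and we do not supersede them. Examples are exact packings in dense graphs [1], and packings of spanning trees, matchings and certain Hamilton cycles in very sparse random hosts [5–8].

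### New results

In our first theorem every parameter except $k$ may depend on $n$.

**Theorem A.** *There is $C=C(k)$ such that the following holds for $n\ge C$, $\alpha,d\in(0,1]$ and positive integers $D,\Delta$. Let $G$ be an $n$-vertex $k$-graph. Let $\mathcal H$ be a family of $k$-graphs, each with at most $n$ vertices and maximum degree at most $\Delta$, with $\sum e(H)\le(1-\alpha)e(G)$. Then $\mathcal H$ packs into $G$ in each of the following cases.*

*(a) $G$ is $\big((\frac{\alpha}{2\Delta})^C,2\Delta,d\big)$-typical and $(\alpha d/4)^{2\Delta}n\ge(2\Delta/\alpha)^C\log n$.*

*(b) Every $H\in\mathcal H$ is $D$-degenerate, $G$ is $\big((\frac\alpha{2D})^C,2k^2D,d\big)$-typical, and*
$$\Delta\le(\alpha d/2)^{CD}\,n/\log n .$$

In particular:

- For fixed $\alpha,d$, one can take $D=c\log n$ and $\Delta=n^{0.99}$.
- One can take $\alpha=d=n^{-c/D}$ and $\Delta=n^{0.99}$ simultaneously.
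- For fixed $\alpha,\Delta$, the setting of [4], it suffices that $t=2\Delta$ and $d\ge C'(\log n/n)^{1/(2\Delta)}$. If $t=2\Delta+1$, no density assumption is needed for large $n$, because typicality itself forces $d^tn\ge1/2$.

Theorem 1 below is the multipartite form with testers. It contains the main theorem of [4].

**Theorem B.** *Fix $D\ge1$ and $\alpha>0$, and let $C=C(k,D)$ be large. Let $\mathcal H$ be a family of $D$-degenerate $k$-graphs, each with at most $n$ vertices and maximum degree at most $\Delta$, with $\sum e(H)\le(1-\alpha)p\binom nk$. Then $\mathcal H$ packs into $G^{(k)}(n,p)$ with probability $1-n^{-\omega(1)}$ in each of the following cases.*

*(a) Every member has at most $(1-\alpha)n$ vertices, and $np^D\ge\Delta\log^Cn$.*

*(b) $\Delta=D$ and $np^\Delta\ge\log^Cn$.*

*(c) $np^{kD}\ge\Delta\log^Cn$.*

Up to logarithms, (a) extends the almost spanning theorem of [6] from trees to every degeneracy and uniformity. Both (a) and the bound $c\log n$ above are essentially sharp.

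**Proposition C.** *(a) For large $n$, some family of $n$-vertex $k$-graphs with maximum degree at most $20k\log n$ and at most $\frac12\binom nk$ edges in total does not pack into $K_n^{(k)}$.*

*(b) Fix $D$, and let $kD\le\Delta\le n/4$ and $np^D\le\Delta/(2\log n)$. Then some $D$-degenerate $k$-graph with at most $n/2$ vertices and maximum degree at most $\Delta$ is, with high probability, not contained in $G^{(k)}(n,p)$.*

We do not claim that the density exponents in Theorem A or Theorem B(b),(c) are optimal.

### Methods

Theorem A uses a random greedy embedding finished by a matching, as in [2]. We apply the equalising coin flips familiar from the nibble method to both vertices and edges. As a result, errors add up instead of being amplified.

Theorem B uses online sprinkling [6, 7]. The new ingredient is a reservoir of edges from which we borrow, and which we repay so that its distribution never changes. The resampling step is inspired by the planting argument in [12], and the moment estimate follows the method of [10].

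## 2. The general statements

Let $V=V_1\cup\dots\cup V_r$ be a partition into *clusters* of sizes $n_i\in[n,2n]$. The *type* of a vertex set is its multiset of cluster indices. Fix a set $R$ of types of size $k$, and let $K_\tau$ be the number of $k$-sets of type $\tau$. The non-partite case is $r=1$.

A family $\mathcal S$ of at most $t$ sets of size $k-1$ is *admissible for $i$* if adding $i$ to the type of any member gives a type in $R$. Write
$$N_i(\mathcal S)=\{v\in V_i:S\cup v\in E(G)\text{ for all }S\in\mathcal S\}.$$
We call $G$ *$(\varepsilon,t,d)$-typical* if $|N_i(\mathcal S)|=(1\pm\varepsilon)d^{|\mathcal S|}n_i$ whenever $\mathcal S$ is admissible for $i$.

A *$(D,\Delta,\gamma)$-guest* is a $k$-graph $H$ with clusters $X_i$ of sizes $n_i$, all edge types in $R$, and maximum degree at most $\Delta$, together with a vertex ordering such that:

- each vertex $x$ is last in $g(x)\le D$ edges, called its *back edges*;
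- the ordering ends with a set $B$, the *buffer*, which meets each edge at most once and satisfies $|B\cap X_i|\ge\gamma n_i$ for all $i$.

Embeddings must map $X_i$ onto $V_i$. Let $e_\tau(H)$ count the edges of type $\tau$, and let $n(x)$ be the size of the cluster containing $x$.

A *set tester* is a tuple $(W,Y_1,\dots,Y_m)$ with $W\subseteq V_i$ and sets $Y_j\subseteq X_i$ in distinct guests. A *vertex tester* consists of a tuple $\mathbf v$ of $s<k$ distinct host vertices and weights $\omega(H,\mathbf y)\in[0,1]$ on the $s$-tuples $\mathbf y$ of distinct guest vertices from the corresponding clusters. If $s\ge2$, the weight must vanish unless $\mathbf y$ lies in an edge.

**Theorem 1.** *There is $c=c(k)>0$ such that the following holds. Let $\alpha,\gamma,d\in(0,1]$, $1\le D\le\Delta$ and $N\ge3rn$. Put $\theta=c\alpha\gamma/D$ and $t=\min\{2kD,2\Delta\}$, and suppose that*
$$(\alpha d/2)^tn\ge\theta^{-20}\Delta\log N.\tag{1}$$
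*Let $G$ be $(\theta^4,t,d)$-typical. Let $\mathcal H$ be a finite family of $(D,\Delta,\gamma)$-guests with $\sum_He_\tau(H)\le(1-\alpha)dK_\tau$ for all $\tau\in R$. Given at most $N$ testers, there is a packing $\phi$ of $\mathcal H$ into $G$ such that each set tester satisfies*
$$\Big|W\cap\bigcap_j\phi(Y_j)\Big|=|W|\prod_j\frac{|Y_j|}{n_i}\pm m\alpha n$$
*and each vertex tester satisfies*
$$\sum_{(H,\mathbf y):\,\phi(\mathbf y)=\mathbf v}\omega(H,\mathbf y)=(1\pm\alpha)\frac{\sum\omega}{\prod_jn(v_j)}\pm\theta^{-2}\log N .$$

**Theorem 2.** *Fix $D,\alpha,\gamma$, let $C=C(k,D)$ be large, and suppose that $\Delta\ge1$ and $np^D\ge\Delta\log^Cn$. Any given family of $n$-vertex $(D,\Delta,\gamma)$-guests, with $r=1$ and at most $(1-\alpha)p\binom nk$ edges in total, packs into $G^{(k)}(n,p)$ with probability $1-n^{-\omega(1)}$.*

**Deduction of Theorems A and B.** Pad every hypergraph to $n$ vertices with isolated vertices.

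- If it is $D$-degenerate and at least $\alpha n$ vertices were added, these form a buffer.
- If its maximum degree is at most $\Delta$, a greedy choice of buffer makes it a $(\Delta,\Delta,1/(k\Delta))$-guest.
- If it is $D$-degenerate, at least $n/(kD+1)$ vertices have degree at most $kD$. Greedily choose at least $n/(2k^3D^2)$ of them, no two in a common edge, and move them to the end. This gives a $(kD,\Delta,1/(2k^3D^2))$-guest.

Theorem B now follows from Theorem 2. In Theorem A, typicality gives $e(G)\le(1+\varepsilon)\frac{dn}k\binom n{k-1}$. We apply Theorem 1 with $\alpha/2$ in place of $\alpha$, and in case (b) with $\max\{\Delta,kD\}$ in place of $\Delta$. Its hypotheses hold when $C$ is large.

**Deduction of the main theorem of [4].** Haxell [9] proved that a graph of maximum degree $a$, partitioned into classes of size at least $2a$, has an independent transversal. Cut each guest cluster into classes of size $2kΔ$, ignoring the remainder, and apply this to the graph of pairs lying in an edge. It follows that every multipartite $k$-graph of maximum degree $\Delta$ is a $(\Delta,\Delta,1/(4k\Delta))$-guest. Now apply Theorem 1 with $N=n^{3\log n}$ and a smaller constant $\alpha$.

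## 3. Four lemmas

For adapted random variables $\xi_j$, the *compensator* of $\sum\xi_j$ is $\mu=\sum_j\mathbb E[\xi_j\mid\text{past}]$.

**Lemma 3.** *If $0\le\xi_j\le M$, $0<\zeta\le1$ and $L>0$, then $|\sum\xi_j-\mu|\le\zeta\mu+ML/\zeta$ with probability at least $1-2e^{-L}$.*

*Proof.* Since $e^u\le1+u+u^2$ for $|u|\le1$, both processes $\exp\big((\pm\zeta(\sum\xi_j-\mu)-\zeta^2\mu)/M\big)$ are supermartingales. Apply Markov's inequality. ∎

**Lemma 4.** *Suppose each step of a finite random process is declared good or bad. Let $a_j$ be the conditional probability that step $j$ is good, and let $\Pi=\prod a_j$. Then*
$$\mathbb E\big[\mathbf 1\{\text{all steps are good}\}/\Pi\big]\le1 .$$
*Equality holds if $a_j>0$ whenever the earlier steps were good. In particular, an event on which all steps are good has probability at most the maximum of $\Pi$ on that event.*

*Proof.* The corresponding ratios for initial segments of the process form a supermartingale. Under the positivity assumption they form a martingale. ∎

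A *$\delta$-round* on a finite set removes disjoint random subsets $Z_1,Z_2,\dots$ in turn. Put
$$h(e)=\sum_j\mathbb P(e\in Z_j\mid\text{past}),\qquad h(e,e')=\sum_j\mathbb P(e,e'\in Z_j\mid\text{past}).$$
We require $h(e)\le\delta$. At the end, each remaining element $e$ is *discarded* independently with probability $\delta-h(e)$. A round may be aborted at any time.

**Lemma 5.** *Let $\mathcal B$ be a family of disjoint $s$-sets, with $s\delta\le1/3$. Suppose that each $Z_j$ meets at most $M$ members, where $M\ge1$ and $\delta^3|\mathcal B|\ge ML$. Suppose also that $h(e,e')\le\delta^2$ for distinct elements of any member. Then, with probability at least $1-2e^{-L}$, at most $3s\delta|\mathcal B|$ members lose an element and, if the round is completed, $(1+O(s^2\delta^2))e^{-s\delta}|\mathcal B|$ members remain intact.*

*Proof.* Let $Q$ count the members that lose an element, revealing the discards one member at a time. Its compensator satisfies $\mu\le s\delta|\mathcal B|$. Lemma 3 with $\zeta=\delta$ gives $|Q-\mu|\le2s\delta^2|\mathcal B|$, so $Q\le3s\delta|\mathcal B|$.

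By Bonferroni's inequality, a member that survives a completed round contributes at least $s\delta-2\binom s2\delta^2$ to $\mu$. Hence $\mu\ge(1-3s\delta)(s\delta-s^2\delta^2)|\mathcal B|$, and $Q=(s\delta+O(s^2\delta^2))|\mathcal B|$. ∎

**Lemma 6.** *Let $\pi$ be a nonnegative $m\times m$ matrix whose row and column sums are $1\pm\rho$, where $\rho$ is sufficiently small. Suppose that $s(x,x'):=\sum_v\pi(x,v)\pi(x',v)\ge1/(2m)$ for all $x,x'$. Then there is a random bijection from rows to columns that maps each $x$ to each $v$ with probability $(1+O(\rho))\pi(x,v)$.*

*Proof.* Let $c_v$ be the column sums and put $r_x=\sum_v\pi(x,v)/c_v$. Then $r_x=1+O(\rho)$ and $\sum r_x=m$. Define
$$\pi'(x,v)=\frac{\pi(x,v)}{c_v}+\sum_{x'}\frac{r_{x'}-r_x}{m}\cdot\frac{\pi(x,v)\pi(x',v)}{s(x,x')}.$$
The correction term is $O(\rho)\pi(x,v)$. It sums to $1-r_x$ over row $x$, and by antisymmetry to zero over each column. So $\pi'$ is doubly stochastic. By Birkhoff's theorem it is a convex combination of permutation matrices. ∎

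## 4. Proof of Theorem 1

Put $\delta=\theta^5$ and $L=\theta^{-1}\log N$. Implicit constants depend only on $k$, and $c$ is small compared with them. We repeatedly use $D\theta\le c\alpha$ and (1).

Every union bound below is over $N^{O(D)}$ events of probability at most $2e^{-L}=2N^{-1/\theta}$. The total failure probability is therefore at most $N^{-10k}$. In this section, "whp" refers to such bounds.

**Proposition 7.** *Let $\alpha d/2\le q\le1$, let $\Gamma$ be $(\theta^3,t,q)$-typical, and let $H$ be a guest. Fix at most $N$ pairs $(W,Y)$, each with $W\subseteq V_i$ and $Y\subseteq X_i$ for some $i$. There is a random embedding $\phi:H\to\Gamma$ with the following properties.*

**(E1)** *If $Y$ is a single vertex or a subset of an edge, and $\psi$ is a cluster-preserving embedding of $H[Y]$ in $\Gamma$, then*
$$\mathbb P(\phi|_Y=\psi)=(1+O(\theta))\,q^{-e(H[Y])}\prod_{y\in Y}n(y)^{-1}.$$

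**(E2)** *If $e,e'$ are distinct intersecting edges of $\Gamma$ and $e$ has type $\tau$, then $\mathbb P(e,e'\in\phi(H))\le\delta\,e_\tau(H)/(qK_\tau)$.*

**(E3)** *Each of the given pairs always satisfies $|W\cap\phi(Y)|=|W||Y|/n_i+O(\theta n)$.*

We construct a process that whp does not abort, and condition on that event. In §§4.1–4.3, neighbourhoods are taken in $\Gamma$.

### 4.1. The greedy phase

Reorder and shrink the buffer so that $B_i=B\cap X_i$ has size $\lceil\theta n_i\rceil$. Split $B_i$ into $\lceil\theta^{-6}\rceil$ nearly equal *pieces*, each of size $\Theta(\theta^7n)$.

Split $X_i\setminus B$, in order, into *windows* $I_{i,j}$ for $0\le j<J_i$, of sizes
$$\lfloor(1-\theta^2)\delta e^{-j\delta}n_i\rfloor,$$
except that the last may be smaller. For $J\le\theta^{-6}$, the first $J$ of these numbers sum to $(1-e^{-J\delta}+O(\theta^2))n_i$. Thus
$$J_i\le\theta^{-6},\qquad e^{-J_i\delta}=\theta+O(\theta^2).\tag{2}$$

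Each host vertex is *available*, *used* or *discarded*. Initially all are available. Discarded vertices count as unused. Let $A_i$ be the current set of available vertices in $V_i$, and let $\mathcal S_x=\{\phi(f\setminus x):f\text{ is a back edge of }x\}$.

Embed the non-buffer vertices in order, mapping $x\in X_i$ to a uniformly random vertex of $A_i\cap N_i(\mathcal S_x)$. Treat each window of cluster $i$ as a $\delta$-round on $A_i$, with the discards made after its last vertex.

Call $T\subseteq V_i$ *tracked* if it is $N_i(\mathcal S)$ for an admissible $\mathcal S$, or one of the given sets $W$ with $|W|\ge\theta n$. We abort as soon as (P1) fails, or just before a step that would violate (P2).

**(P1)** Every tracked $T\subseteq V_i$ satisfies $|A_i\cap T|=(1\pm\theta^3)e^{-j\delta}|T|$, where $j$ is the number of completed rounds of cluster $i$.

**(P2)** In every round, $h(v)\le\delta$ for all $v$. Except in the last round of each cluster, all discarding probabilities are at most $2\theta^2\delta$.

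So when $x\in I_{i,j}$ is embedded, every admissible $\mathcal S$ satisfies
$$|A_i\cap N_i(\mathcal S)|=(1+O(\theta^3))e^{-j\delta}q^{|\mathcal S|}n_i.\tag{3}$$

For $v\in V_i$ and $Y\subseteq X_i$, define
$$c(v,Y)=\sum_xq^{-g(x)}\mathbf 1\{v\in N_i(\mathcal S_x)\}.$$
The sum is over those $x\in Y$ whose turn is reached while $v$ is unused. The turn of all buffer vertices is the end of the greedy phase.

**Claim 1.** *For fixed $v$ and $Y$, whp $c(v,Y)\le(1+O(D\theta^3))|Y|+\theta^{10}n$. The corresponding lower bound holds if all turns in $Y$ are reached while $v$ is unused.*

*Proof.* For $x\in Y$, let $y_1<\dots<y_m$ be the distinct penultimate vertices of its back edges, so $m\le D$. Put $w_0(x)=1$. For $a\le m$, suppose that $g$ back edges $f$ of $x$ have penultimate vertex $y_a$. Put $w_a(x)=q^{-g}w_{a-1}(x)$ if $y_a$ is embedded while $v$ is unused and $\phi(f\setminus x)\cup v\in E(\Gamma)$ for all these $f$. Otherwise put $w_a(x)=0$. For $a>m$, put $w_a(x)=w_{a-1}(x)$.

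If $v$ is unused when $y_a$ is embedded, the $g$ sets $\phi(f\setminus\{x,y_a\})\cup v$ are distinct and do not belong to $\mathcal S_{y_a}$. Since $2D\le t$, (3) shows that $w_a(x)$ has conditional expectation $(1+O(\theta^3))w_{a-1}(x)$.

A single step contributes at most $\Delta q^{-D}$ to $\sum_xw_a(x)$. Lemma 3 with $\zeta=\theta^3$ therefore gives
$$\sum_xw_a(x)\le(1+O(\theta^3))\sum_xw_{a-1}(x)+\theta^{-3}\Delta q^{-D}L .$$
Under the extra assumption of the claim, it also gives the corresponding lower bound. Iterate for $a=1,\dots,D$. By (1), the additive errors total at most $\theta^{10}n$. Finally, $c(v,Y)\le\sum_xw_D(x)$, with equality under the extra assumption. ∎

If $v$ is available at the start of round $j$, then (3) gives
$$h(v)=(1+O(\theta^3))\frac{c(v,I_{i,j})}{e^{-j\delta}n_i}.$$
By Claim 1 this is at most $(1-\theta^2+O(D\theta^3))\delta$. The corresponding lower bound holds if $v$ stays unused and the window is not the last. Since $D\theta\le c$, whp (P2) causes no abort.

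Apply Lemma 5, with $s=M=1$, to the singletons of $A_i\cap T$. Its size hypothesis follows from (1) and (2). The accumulated relative error is $O(J_i\delta^2+\delta)=O(\theta^4)$. So whp (P1) causes no abort either.

### 4.2. Completing the embedding

Every estimate in this subsection holds whp, and we abort if one fails.

Let $U_i$ be the set of unused vertices of $V_i$ after the greedy phase, so $|U_i|=|B_i|$. By (P1) and (P2), the number of vertices discarded from a tracked set $T$ has compensator at most
$$\Big(\sum_j4\theta^2\delta e^{-j\delta}+\delta\Big)|T|=O(\theta^2)|T|.$$
Together with Lemma 3, (P1) and (2), this gives $|U_i\cap N_i(\mathcal S)|=(1+O(\theta))q^{|\mathcal S|}|B_i|$ for all admissible $\mathcal S$.

Partition each $U_i$ uniformly at random into sets $U^P$ of size $|P|$, one for each piece $P\subseteq B_i$. The hypergeometric Chernoff bound gives
$$|U^P\cap N_i(\mathcal S)|=(1+O(\theta))q^{|\mathcal S|}|P|.\tag{4}$$
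On $P\times U^P$, define
$$\pi(x,v)=\frac{\mathbf 1\{v\in N_i(\mathcal S_x)\}}{q^{g(x)}|P|}.$$
Its row sums are $1+O(\theta)$ by (4), and so are its column sums by Claim 1. Applying (4) to $\mathcal S_x\cup\mathcal S_{x'}$ verifies the last hypothesis of Lemma 6. Embed each piece by that lemma, independently of the other pieces. Since each edge has at most one buffer vertex, the result is an embedding of $H$.

For (E3), we may assume that $|W|\ge\theta n$. By (P1), (3) and Claim 1, window $j$ contributes at most
$$(1+O(\theta^2))\,|W|\,\big(|Y\cap I_{i,j}|+\theta^{10}n\big)/n_i$$
to the compensator of $|W\cap\phi(Y\setminus B)|$. Lemma 3 and $|B_i|=O(\theta n)$ give the upper bound in (E3). The same upper bound for $X_i\setminus Y$ gives the lower bound.

### 4.3. The probabilities (E1) and (E2)

Let $Y\subseteq V(H)$ with $|Y|\le2k-1$, and let $\psi$ be a cluster-preserving embedding of $H[Y]$. Let $F(\psi)$ be the event that:

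- the greedy phase is completed;
- $\phi=\psi$ on $Y\setminus B$;
- for each $y\in Y\cap B_i$, the vertex $\psi(y)$ lies in $U_i\cap N_i(\mathcal S_y)$.

**Claim 2.**
$$\mathbb P(F(\psi))=(1+O(\theta))\,q^{-e(H[Y])}\prod_{y\in Y\setminus B}n(y)^{-1}\prod_{y\in Y\cap B}\theta q^{g(y)}.$$

*Proof.* If the last vertex of an edge $f\not\subseteq Y$ lies in $Y$, say that the last vertex of $f\setminus Y$ *triggers* $f$. A trigger is never a buffer vertex. The number of triggered edges is $\sum_{y\in Y}g(y)-e(H[Y])$.

We first count outcomes in which no vertex of $\psi(Y)$ is discarded. Call a discarding step good if it spares $\psi(Y)$. Call the step embedding $z$ good if either

- $z\in Y$ and $\phi(z)=\psi(z)$; or
- $z\notin Y$, $\phi(z)\notin\psi(Y)$, and $\phi(f\setminus Y)\cup\psi(f\cap Y)\in E(\Gamma)$ for all $f$ triggered by $z$.

The outcomes being counted are exactly the completed runs with all steps good. We compute the product $\Pi$ of Lemma 4 along such a run.

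*Steps embedding a vertex $y\in Y\cap I_{i,j}$.* The earlier good steps ensure that $\psi(y)$ is a candidate. By (3), the factor is $(1+O(\theta^3))e^{j\delta}q^{-g(y)}/n_i$.

*Steps embedding a vertex $z$ that triggers $g\ge1$ edges.* The $g$ new constraints and the members of $\mathcal S_z$ are images of distinct sets $f\setminus z$ under the injection $\phi\cup\psi$. There are at most $\min\{\Delta,2kD\}\le t$ of them. By (3), the factor is $(1+O(\theta^3))q^g$.

*All other steps.* An embedding step has factor one minus the sum of the probabilities of choosing the targets $\psi(y)$. A discarding step has a factor $1-(\delta-h(\psi(y)))$ for each available target in its cluster.

In each complete round that a target survives, its choosing and discarding probabilities sum to exactly $\delta$. In an incomplete round they sum to at most $\delta$. We omit the terms from the $O(D)$ steps already treated, and each such term is at most $\delta^2$. Use $\log(1-u)=-u(1+O(\delta))$ for $u=O(\delta)$. These steps then contribute $(1+O(\theta^3))e^{-j\delta}$ for each $y\in Y\cap I_{i,j}$. By (2), they contribute $(1+O(\theta))\theta$ for each $y\in Y\cap B$.

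Thus $\Pi$ has the value in the claim on every completed good run. On an aborted good run, the same estimates give $\Pi\ge N^{-5k}$, using $q^{2D}\ge1/n$. Aborted runs therefore contribute at most $N^{-5k}$ to the expectation in Lemma 4. The equality case of that lemma gives the claimed value for the outcomes counted so far.

It remains to bound the outcomes in which some targets of buffer vertices are discarded. Specify these targets and their discarding rounds, and redefine good discarding steps accordingly. For a target discarded in round $j$, (P2) replaces its factor $\theta$ by $O(\theta^2\delta e^{-j\delta})$, or by $O(\delta)$ if the round is the last. These factors sum to $O(\theta^2)$. By the upper bound in Lemma 4, such outcomes change the probability by a factor $1+O(\theta)$. ∎

In (E1), the set $Y$ has at most one buffer vertex. Suppose it has one, say $y\in P\subseteq B_i$. Given a run in $F(\psi)$, the vertex $\psi(y)$ falls in $U^P$ with probability $|P|/|B_i|$. It is then matched to $y$ with probability $(1+O(\theta))/(q^{g(y)}|P|)$. So Claim 2 gives (E1), with or without a buffer vertex. The abort probability $N^{-10k}$ is negligible here.

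For (E2), suppose that $\phi(f)=e$ and $\phi(f')=e'$, and put $Y=f\cup f'$. There are two cases.

*No piece contains two vertices of $Y$.* By Claim 2 and the independence of the matchings, each choice of $f,f'$ and $\phi|_Y$ has probability $O(q^{-e(H[Y])}n^{-|Y|})$. We have $|Y|\ge k+1$, and the ordering gives $e(H[Y])\le1+D(|Y|-k)$. There are $O(\Delta e_\tau(H))$ choices. Their total probability is
$$O\Big(\frac{\Delta}{q^Dn}\cdot\frac{e_\tau(H)}{qn^k}\Big)=O\Big(\theta^{20}\frac{e_\tau(H)}{qn^k}\Big).$$

*Some piece $P$ contains two vertices of $Y$.* Then $f$ contains a vertex $y\in P$, and $U^P$ contains a vertex of $e'\setminus e$ as well as $\phi(y)$. In the calculation of (E1) for $f$, this extra requirement on the random partition costs a factor $O(\theta^6)$. Summing over $f$ and $\phi|_f$ gives $O(\theta^6e_\tau(H)/(qn^k))$.

Since $K_\tau=\Theta(n^k)$ and $\delta=\theta^5$, (E2) follows. This proves Proposition 7. ∎

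### 4.4. Packing the family

Put $J=\lceil\delta^{-1}\log(2/\alpha)\rceil$ and $d_j=de^{-j\delta}$. Then $d_j\ge\alpha d/2$ for $j<J$, and $\sum_{j<J}\delta d_j\ge(1-\alpha/2)d$.

Assign each guest independently to one of the batches $\mathcal H_0,\dots,\mathcal H_{J-1}$, with probabilities proportional to $d_j$. Batch $j$ has at most $(1-\alpha/2)\delta d_jK_\tau$ edges of type $\tau$ in expectation. By Lemma 3 with $M=2\Delta n$ and $\zeta=\theta$, we can fix an assignment with
$$\sum_{H\in\mathcal H_j}e_\tau(H)\le(1-\alpha/4)\delta d_jK_\tau\quad\text{for all }j,\tau.\tag{5}$$

Start with $\Gamma=G$, and treat batch $j$ as a $\delta$-round on $E(\Gamma)$. Embed its guests in turn by Proposition 7 with $q=d_j$, removing each image from $\Gamma$. Abort if the current $\Gamma$ is not $(\theta^3,t,d_j)$-typical.

Summing (E1) shows that a guest uses a given current edge of type $\tau$ with probability $(1+O(\theta))e_\tau(H)/(d_jK_\tau)$. So (5) gives $h(e)\le\delta$. By (E2) and (5), also $h(e,e')\le\delta^2$ for distinct intersecting edges.

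For a nonempty admissible $\mathcal S$, the edge sets $\{S\cup v:S\in\mathcal S\}$ with $v\in N_i(\mathcal S)$ are pairwise disjoint. Each guest meets at most $t\Delta$ of them. By (1), Lemma 5 applies in each round. Whp, the typicality error is therefore always at most
$$\theta^4+O(Jt^2\delta^2+t\delta)=\theta^4+O(D^2\theta^5/\alpha)<\theta^3 .$$
Hence the process does not abort, and it produces a packing.

For a set tester involving the current guest, apply (E3) to its set $Y_j$ and to the intersection of $W$ with the images of its sets in earlier guests. Each application adds an error $O(\theta n)\le\alpha n$. For a vertex tester, each guest contributes at most $1$. So (E1) and Lemma 3 with $\zeta=\theta$ give the required estimate. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Write $\ell=\log n$ and $K=\binom nk$. In this section, "whp" means with probability $1-n^{-\omega(1)}$. Exponents in $\ell^{O(1)}$ depend only on $k$ and $D$.

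We may assume that every guest has an edge, so there are at most $K$ guests. We may also assume that $p\le\ell^{-13}$. Otherwise, colour the host edges randomly with $\lceil p\ell^{13}\rceil$ colours, and split the guests among the colours with nearly equal edge totals. This is possible because each guest has at most $Dn$ edges. It replaces $\alpha$ by $\alpha/2$ and $C$ by $C-14D$.

We first define a random packing in $K_n^{(k)}$. We then generate exactly this packing from a random host.

### 5.1. The ideal process

Shrink each buffer to its $b=\lceil n/\ell^3\rceil$ vertices of smallest degree. These meet $O(e(H)/\ell^3)$ edges. Call the other vertices *ordinary*.

Form $H^+$ from $H$ by replacing each buffer vertex with $\lceil\ell^2\rceil$ *clones*, each with the same link, and adding $b$ isolated *markers*. Then $e(H^+)=(1+o(1))e(H)$ and $\Delta(H^+)\le2\ell^2\Delta$.

Process the guests in turn. Let $U$ be the union of the copies already found. Define $\mathcal S_x$ as before, and call $v$ *blocked for $x$* if $S\cup v\in U$ for some $S\in\mathcal S_x$.

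1. Abort if some $(k-1)$-set lies in more than $n\ell^{-9}$ edges of $U$.
2. Map each ordinary vertex $x$, in order, to a uniform element of the set $A_x$ of unused, unblocked vertices. Let $A$ be the set of $b$ vertices left over.
3. Abort if some host vertex is blocked for more than $n\ell^{-5}$ vertices of $H$.
4. Map each clone $x$ independently to a uniform element of $A_x:=A$. Map the markers to $A$ by a uniform bijection.
5. Select one clone of each buffer vertex so that their images are distinct and unblocked. Abort if this is impossible. Otherwise add the resulting copy of $H$ to $U$.

At most $Dn\ell^{-9}=o(b)$ vertices are blocked for any $x$. So $A_x$ always contains a $1-o(1)$ proportion of the unused vertices.

**Claim 3.** *Let $y_1,\dots,y_s$ be distinct vertices of $H^+$, where $s\le\ell^3$, and suppose $s'$ of them are clones. Conditional on the earlier guests, for any $v_1,\dots,v_s$,*
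$$\mathbb P\big(H\text{ is completed and }\phi(y_i)=v_i\text{ for all }i\big)\le\Big(\frac{1+o(1)}n\Big)^s\ell^{3s'}.$$

*Proof.* Use Lemma 4. Each clone costs at most $1/b\le\ell^3/n$. We may assume that the other targets are distinct. Each must stay unused until its turn, at which some number $u_0\ge b$ of vertices are unused. For markers, $u_0=b$.

A step with $u$ unused vertices avoids $j$ given unused, unblocked targets with probability at most $e^{-j/u}$. On a completed run, each target therefore accumulates a factor at most
$$\exp\Big(-\sum_{u_0<u\le n}\frac1u+\frac{n\ell^{-5}+s}{b}\Big)=(1+o(1))\frac{u_0}n .$$
It is then chosen with probability at most $(1+o(1))/u_0$. ∎

**Claim 4.** *Whp the ideal process does not abort.*

*Proof.* For step 1, fix a $(k-1)$-set. A guest adds at most $\Delta$ edges containing it. By Claim 3 it adds $O(\ell^3e(H)/n^{k-1})$ in conditional expectation. These expectations total $O(n\ell^{-10})$. Apply Lemma 3 with $\zeta=1$ and $L=\ell^2$.

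For step 3, fix $v$. A back edge $f$ of $x$ blocks $v$ with conditional probability at most $n\ell^{-9}/(b/2)\le2\ell^{-6}$, at the time its penultimate vertex is embedded. Each step decides at most $\Delta$ edges, and $H$ has at most $Dn$ edges. Apply Lemma 3 in the same way.

For step 5, the unblocked pairs form a bipartite graph between $B$ and $A$ of minimum degree $(1-o(1))b$. If no selection exists, Hall's theorem gives $I\subseteq B$ and $I'\subseteq A$ with $|I|+|I'|=b+1$ and no sampled unblocked pair between them. Put $m=\min\{|I|,|I'|\}\ge1$. There are at least $mb/3$ unblocked pairs between these sets, so this has probability at most $e^{-\ell^2m/3}$. For each $m$ there are at most $2b^{2m}$ choices of the sets, and a union bound finishes the proof. ∎

### 5.2. A reservoir with constant distribution

Put $\beta=p/\ell$. A *reservoir* is a random multiset $W$ of $k$-sets whose multiplicities $W(e)$ are independent Poisson variables of mean $\beta$.

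**Lemma 8.** *Let $S_1,\dots,S_g$ be distinct $(k-1)$-sets, and let $A$ be a nonempty vertex set disjoint from them. Let $W_0$ be a reservoir. For $j=1,\dots,g+1$, choose $v_j\in A$ with probability proportional to*
$$w_j(v)=\prod_{i<j}W_{j-1}(S_i\cup v).$$
*If $j\le g$, obtain $W_j$ from $W_{j-1}$ by adding one copy of $S_j\cup v_j$. Finally, obtain $W'$ from $W_g$ by removing one copy of each $S_i\cup v_{g+1}$. Then $v_{g+1}$ is uniform in $A$, and $W'$ is a reservoir independent of it.*

*Proof.* Let $\widetilde W$ be a reservoir and let $\tilde v$ be an independent uniform element of $A$. Put $T_j(v)=\{S_i\cup v:i<j\}$. We show inductively that
$$(W_{j-1},v_j)\quad\text{has the law of}\quad(\widetilde W+T_j(\tilde v),\ \tilde v).$$
The first coordinates have the same law, trivially for $j=1$ and by the previous case for $j>1$. For any multiset $Q$, the Poisson probabilities satisfy
$$\mathbb P(\widetilde W+T_j(v)=Q)=\mathbb P(\widetilde W=Q)\prod_{i<j}\frac{Q(S_i\cup v)}\beta .$$
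So the conditional law of $\tilde v$, given the first coordinate, is exactly the rule for choosing $v_j$. In particular, that rule is almost surely well defined. The case $j=g+1$ proves the lemma. ∎

Start with one reservoir. Generate the image of each ordinary vertex or clone $x$ by a *call* to Lemma 8 with $\mathcal S_x$ and $A_x$. Set $\phi(x)=v_{g+1}$, and pass $W'$ to the next call. By induction:

> The images follow the ideal process. Between calls, the current reservoir is independent of all images generated so far.

Now give each $k$-set an independent rate-one Poisson process on $[0,\infty)$, and a *pointer* initially at $\beta$. The points in $[0,\beta]$ form the initial reservoir.

To choose $v_j$ for $j\le g$, move the pointer of each $S_j\cup v$ at speed $w_j(v)/\sum_uw_j(u)$, until one pointer reaches a new point. By memorylessness, this selects $v_j$ with the required law. Its duration is exponential with mean one.

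Every edge that ever enters the reservoir has a point at or before its pointer. Every edge of the packing is taken from the reservoir. The $k$-sets with a point in $[0,p]$ form $G^{(k)}(n,1-e^{-p})$, which can be coupled inside $G^{(k)}(n,p)$. **It therefore suffices to show that whp no pointer passes $p$.**

Whp all durations and reservoir multiplicities are at most $\ell^2$. At the start of a call, given the images so far, the events that $W_0$ contains $S_1\cup v,\dots,S_{j-1}\cup v$ are independent over $v$. Each has probability $(1-e^{-\beta})^{j-1}$. By Chernoff's inequality, whp every call satisfies
$$\sum_vw_j(v)\ge(1-o(1))|A_x|\beta^{j-1}\qquad(j\le g).\tag{6}$$
All speeds are then at most $\ell^{O(1)}/(n\beta^{D-1})$.

Let $\Lambda(e)$ be the sum of the speeds assigned to $e$. Apply Lemma 3 to the movements of its pointer, truncated at the bounds just obtained, with $\zeta=1/\ell$ and $L=\ell^2$. Whp the pointer ends at most at
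$$(1+o(1))\Lambda(e)+o(p).\tag{7}$$

### 5.3. Bounding the total speed

Split the guests into $O(\ell^5)$ consecutive groups, each with $m:=\sum e(H^+)\le\beta K/\ell^4$. Fix a group and a $k$-set $e$.

Let $W^*$ be the reservoir at the end of the group. Only images of guest edges are ever removed from the reservoir. So every intermediate reservoir in the group is contained in the multiset sum of $W^*$ and the images of the group's hypergraphs $H^+$. Moreover, $W^*$ is independent of these images.

Condition on the size of $W^*$, which is whp at most $(1+o(1))\beta K$. We may regard $W^*$ as the image under $\phi$ of a matching $F_0$ whose edges have independent uniform injective images. Let $F$ be the disjoint union of $F_0$ and the group's hypergraphs $H^+$.

For an ordinary vertex or clone $x$, let $f_1,\dots,f_{g(x)}$ be its back edges with $x$ deleted, in the order used in its call. Let $P_x$ consist of the markers of its guest and, if $x$ is ordinary, the ordinary vertices from $x$ onwards. On completed runs,
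$$A_x\subseteq\phi(P_x),\qquad|A_x|\ge(1-o(1))|P_x|,\qquad|P_x|\ge b.$$

For $j\le g(x)$, $v\in e$ and $y\in P_x$, let $E(x,j,v,y)$ be the event that $\phi(y)=v$, $\phi(f_j)=e\setminus v$, and $\phi$ is injective on $f_1\cup\dots\cup f_j\cup y$. For edge weights $\lambda$ on $F$, put
$$Z_\lambda=\sum_{x,j}\ \sum_{v\in e}\ \sum_{y\in P_x}\frac{\mathbf 1_{E(x,j,v,y)}}{|P_x|\beta^{j-1}}\ \prod_{i<j}\ \sum_{h\in E(F)}\lambda(h)\,\mathbf 1\{\phi(h)=\phi(f_i)\cup v\}.\tag{8}$$
By (6), the group contributes at most $(1+o(1))Z_1$ to $\Lambda(e)$, where $Z_1$ has all weights equal to one.

From now on let $\lambda=1$ on $F_0$ and $\lambda=\ell^3$ on the other edges. The total weight is at most $(1+o(1))\beta K$. Let $\widetilde{\mathbb E}$ denote expectation when all vertices of $F$ have independent uniform images.

Put $a=\lceil\ell^2\rceil$. Expand $Z_1^a$ as a nonnegative combination of indicators of assignments to at most $2kDa\le\ell^3$ vertices. Clones occur only in the edges $h$, at most one in each. Applying Claim 3 successively to the guests gives
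$$\mathbb E\big[Z_1^a\,\mathbf 1\{\text{the group is completed}\}\big]\le(1+o(1))^a\,\widetilde{\mathbb E}Z_\lambda^a.\tag{9}$$

**Claim 5.** *For every set $Q$ of at most $\ell^3$ vertices of $F$, and every assignment of their images,*
$$\widetilde{\mathbb E}[Z_\lambda\mid\phi|_Q]\le\mu:=(1+o(1))\frac mK+\frac{\ell^{O(1)}\Delta}{n\beta^{D-1}}.$$

*Proof.* Suppose the images of a set $T$ of $O(\ell^3)$ vertices are fixed, and let $e'$ be a $k$-set. Say that an edge *crosses* $T$ if it meets $T$ but is not contained in it. The conditional expectation of $\sum_h\lambda(h)\mathbf 1\{\phi(h)=e'\}$ is at most:

- $(1+o(1))\beta$ over edges disjoint from $T$, by the bound on the total weight;
- $\ell^{O(1)}\Delta/n$ over edges crossing $T$, since each has a vertex whose image is still uniform;
- $\ell^{O(1)}$ over all edges, since at most $|T|^k$ edges lie inside $T$.

Expand the product in (8) as a sum over tuples $(h_1,\dots,h_{j-1})$. We may sum over these edges and their images one at a time, in any order, adding each to $T$. In particular, the product always has conditional expectation at most $\ell^{O(1)}$.

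*Terms where the guest of $x$ meets $Q$.* There are at most $\ell^3$ such guests. In each, the expected number of pairs $(x,j)$ with $\phi(f_j)=e\setminus v$ is at most $|Q|\Delta(F)+O(1)$. Given the images of the $f_i$, the expected number of $y\in P_x$ with $\phi(y)=v$ is at most $|Q|+1$. These terms therefore contribute at most $\ell^{O(1)}\Delta/(b\beta^{D-1})$.

*All other terms.* The event that $\phi(y)=v$ and $\phi(f_j)=e\setminus v$ has probability $(k-1)!/n^k$. Averaged over $y$ and summed over $x,j,v$, these probabilities total at most $m/K\le1$.

Condition on this event, with $y$ uniform in $P_x$. Reveal the images of $T_0=f_1\cup\dots\cup f_j$, and put $T=Q\cup T_0\cup y$. With probability $1-\ell^{O(1)}\Delta/n$, both of the following hold:

- $y$ shares no edge with a vertex of $T_0$;
- no vertex of $T_0\setminus f_j$ is mapped into $\phi(Q)$.

Assume these properties and the injectivity required in (8). We show that no edge $h\subseteq T$ has image $\phi(f_i)\cup v$ with $i<j$. Such an edge lies in $Q$ or in $T_0\cup y$, because the guest of $x$ misses $Q$. In the first case its image misses the nonempty set $\phi(f_i\setminus f_j)$. In the second case injectivity forces $h=f_i\cup y$, which is not an edge.

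The edges of a contributing tuple are distinct, because their images are. Tuples whose edges are disjoint from $T$ and from each other contribute at most $(1+o(1))\beta^{j-1}$. Any other tuple has an edge crossing $T$, or has two intersecting edges disjoint from $T$. In both cases we can order the summation so that one edge is crossing when it is summed. These tuples contribute at most $\ell^{O(1)}\Delta/n$.

Including the exceptional outcomes, the product times the injectivity indicator has conditional expectation at most $(1+o(1))\beta^{j-1}+\ell^{O(1)}\Delta/n$. Dividing by $\beta^{j-1}$ proves the claim. ∎

Expanding all but one factor of a power of $Z_\lambda$ into assignments, Claim 5 gives $\widetilde{\mathbb E}Z_\lambda^a\le\mu^a$ by induction. By (9), Markov's inequality and Claim 4, whp $Z_1\le(1+\alpha/2)\mu$. Summing over the groups, whp every $e$ satisfies
$$\Lambda(e)\le(1+\alpha/2+o(1))(1-\alpha)p+\frac{\ell^{O(1)}\Delta}{np^{D-1}}\le(1-\alpha/2+o(1))p,$$
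because $np^D\ge\Delta\ell^C$ and $C$ is large. By (7), no pointer passes $p$. This proves Theorem 2. ∎

## 6. Proof of Proposition C

(a) Put $K=\binom nk$, $M=\lceil6n\log n\rceil$ and $m=\lfloor K/(2M)\rfloor$. Take $m$ independent uniformly random $k$-graphs with $n$ vertices and $M$ edges. By Chernoff's inequality, with probability $1-o(1)$ all their degrees are at most $20k\log n$.

For fixed vertex bijections, their images are edge-disjoint with probability at most
$$\prod_{i<m}(1-iM/K)^M\le e^{-(1/4-o(1))mM}.$$
There are $(n!)^m\le e^{mM/6}$ choices of bijections. So with probability $1-o(1)$ the family does not pack.

(b) If $\Delta\ge\log n$, take $D$ disjoint $(k-1)$-sets, each forming an edge with each of $\Delta$ further vertices. The expected number of copies in $G^{(k)}(n,p)$ is at most $n^{kD}(enp^D/\Delta)^\Delta=o(1)$.

If $\Delta<\log n$, then $np^D\le1/2$. Take $\lfloor n/2\rfloor$ ordered vertices. For each vertex after the first $D(k-1)$, split its $D(k-1)$ immediate predecessors into $D$ blocks of size $k-1$, and form an edge with each block. This $k$-graph is $D$-degenerate and has maximum degree at most $kD$. Its expected number of copies is at most $n^{kD}2^{-\lfloor n/2\rfloor+kD}=o(1)$. ∎

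## References

1. P. Allen, J. Böttcher, D. Clemens and A. Taraz, *Perfectly packing graphs with bounded degeneracy and many leaves*, arXiv:1906.11558.
2. P. Allen, J. Böttcher, J. Hladký and D. Piguet, *Packing degenerate graphs*, Adv. Math. 354 (2019), 106739; corrected version arXiv:1711.04869.
3. A. Dankovics, *Extremal problems in graph theory and a hypergraph packing problem*, PhD thesis, London School of Economics, 2021.
4. S. Ehard and F. Joos, *Decompositions of quasirandom hypergraphs into hypergraphs of bounded degree*, arXiv:2011.05359.
5. A. Ferber, K. Luh, D. Montealegre and O. Nguyen, *Packing loose Hamilton cycles*, arXiv:1608.01278.
6. A. Ferber and W. Samotij, *Packing trees of unbounded degrees in random graphs*, arXiv:1607.07342.
7. A. Ferber and V. Vu, *Packing perfect matchings in random hypergraphs*, Random Structures Algorithms 52 (2018).
8. A. Frieze and M. Krivelevich, *Packing Hamilton cycles in random and pseudo-random hypergraphs*, Random Structures Algorithms 41 (2012), 1–22.
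9. P. Haxell, *A note on vertex list colouring*, Combin. Probab. Comput. 10 (2001), 345–347.
10. S. Janson, K. Oleszkiewicz and A. Ruciński, *Upper tails for subgraph counts in random graphs*, Israel J. Math. 142 (2004), 61–92.
11. J. Kim, D. Kühn, D. Osthus and M. Tyomkyn, *A blow-up lemma for approximate decompositions*, Trans. Amer. Math. Soc. 371 (2019), 4655–4742.
12. E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, *A second moment proof of the spread lemma*, arXiv:2209.11347.
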